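\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\cro}{cr}

\begin{document}

\title[Stable classification of abelian group shifts]{Stable classification of abelian group shifts with completely positive entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

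\begin{abstract}
We classify abelian $\Z^d$ group shifts with completely positive entropy, for every $d$, up to topological conjugacy after multiplication with a full shift. First, we show that a complete invariant consists of the entropy and the relation modules of the dual group, taken up to an equivalence given by polynomials of degree less than $d$. This also settles conjugacy on subgroups of finite index. Secondly, we show that linear maps suffice at all primes $p\geq d$, and that they do not suffice for $p=2$ and $d\geq3$.
\end{abstract}

\maketitle
\tableofcontents
\setlength{\parindent}{0pt}\setlength{\parskip}{0.3cm}

\section{Introduction}

We continue the study of the conjugacy problem for group shifts begun by B.~Kitchens \cite{Kit} and by M.~Boyle and M.~Schraudner \cite{BS}. Let $G=\Z^d$. An abelian group shift is a closed shift invariant subgroup of $A^G$, where $A$ is a finite abelian group. We call it a \emph{cpe shift} if it has completely positive entropy with respect to Haar measure.

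Measure theoretically, cpe shifts are Bernoulli \cite{RS}, so entropy classifies them. For $d=1$ the same holds topologically, since by Kitchens' theorem every cpe shift is conjugate to a full shift. Boyle and Schraudner showed that this fails in higher dimensions. They classified cpe shifts up to weak algebraic equivalence, which asks only that each shift be an algebraic factor of the other. To our knowledge, the literature contains no topological classification for $d\geq2$. There are invariants, such as the fundamental group of Geller and Propp \cite{GP} and its higher analogues \cite{Piv}, and there are rigidity theorems for certain shifts of entropy zero \cite{KS,FY}. We refer to \cite[Section~17]{Boy} for open problems on algebraic shifts.

The present paper solves the stable form of the classification problem in all dimensions. Two subshifts $X$ and $Y$ are \emph{stably conjugate} if $X\times A^G$ and $Y\times A^G$ are topologically conjugate for some nonempty finite set $A$. The difficulty is that cpe shifts admit a great many nonlinear block maps. We will see that, up to homotopy, every block map is a polynomial of degree less than $d$, and that a homotopy equivalence can be turned into a stable conjugacy.

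Here are the notions needed for the statements. Following Poirier and Salo \cite{PS}, block maps $f,g\colon X\to Y$ are \emph{homotopic} if there is a block map $h\colon\{0,1\}^G\times X\to Y$ with $h(\bar0,\cdot)=f$ and $h(\bar1,\cdot)=g$. This defines homotopy equivalence of subshifts.

Let $\Lambda=\Z[G]$. A cpe shift $X$ is the product of finitely many $p$-primary parts $X_p$. Write the dual of $X_p$ as $F/L$, with $F$ a finitely generated free $\Lambda$-module. We call $L=L_p(X)$ the \emph{relation lattice} of $X$ at $p$. By Schanuel's lemma it is unique up to \emph{stable isomorphism}, that is, up to adding finitely generated free summands. Let $B(L)\subseteq\Sym(L\otimes\Q)$ be the module of integer-valued polynomials without constant term. A \emph{polynomial map} from $L$ to $K$ is a $\Lambda$-linear map $L\to B(K)$. Such maps are composed by substitution. We call $K$ and $L$ \emph{polynomially equivalent} if there are polynomial maps in both directions which are inverse to each other modulo maps that factor through free modules. It is enough to use polynomials of degree less than $d$ (Lemma~\ref{degree}).

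From now on, $d\geq2$. Our first result is the classification.

\begin{theorem}\label{main1}
For cpe shifts $X$ and $Y$ over $\Z^d$, the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ and $Y$ are stably conjugate.
\item[(ii)] $X$ and $Y$ have the same entropy and are homotopy equivalent.
\item[(iii)] $X$ and $Y$ have the same entropy, and $L_p(X)$ and $L_p(Y)$ are polynomially equivalent for every prime $p$.
\end{enumerate}
If these conditions hold, then the actions of $n\Z^d$ on $X$ and $Y$ are topologically conjugate for all sufficiently large $n$.
\end{theorem}

The last assertion involves no stabilization. It shows that $X$ and $Y$ are conjugate on some subgroup of finite index if and only if (iii) holds over some subgroup of finite index.

Our second result removes the polynomials, except at the primes below $d$.

\begin{theorem}\label{main2}
If $p\geq d$, then $L_p(X)$ and $L_p(Y)$ are polynomially equivalent if and only if they are stably isomorphic. Hence two cpe shifts of entropy $\log N$, where $N$ has no prime factor less than $d$, are stably conjugate if and only if their relation lattices are stably isomorphic.
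\end{theorem}

The condition on $p$ cannot be dropped, and for $p=2$ it is sharp.

\begin{theorem}\label{main3}
For every $d\geq3$ there are topologically conjugate $2$-primary cpe shifts over $\Z^d$ whose relation lattices are not stably isomorphic.
\end{theorem}

We do not decide whether stably conjugate cpe shifts are always conjugate for the action of the whole group $\Z^d$.

Several ideas are borrowed from homotopy theory. Integer-valued polynomials serve there as models for cochains \cite{Eke,KSZ}. Our main induction imitates Postnikov towers, using the stable module theory of Auslander and Bridger \cite{AB}, and Theorem~\ref{main2} is in the spirit of tame homotopy theory \cite{Dwy}. Non-affine polynomial conjugacies of algebraic actions were constructed, in entropy zero, by Bhattacharya \cite{Bha}. The example in Theorem~\ref{main3} rests on a lifting obstruction of the kind studied by Charlap and Vasquez \cite{CV}.

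Section~\ref{pre} collects the algebraic tools. In Section~\ref{frames} we show that a relation lattice determines its shift up to full shifts. We then pass from block maps to polynomial maps (Section~\ref{block}) and from polynomial equivalences back to conjugacies (Section~\ref{triangular}). The proof of Theorem~\ref{main1} is completed in Section~\ref{unstable}. Theorems~\ref{main2} and~\ref{main3} are proved in Sections~\ref{large} and~\ref{two}.

\section{Preliminaries}\label{pre}

\subsection{Group shifts and lattices}

The ring $\Lambda$ is a regular factorial domain of dimension $d+1$. Finitely generated projective modules over $\Lambda$ and over $\Lambda[1/p]$ are free \cite{Swa}. Tensor products are taken over $\Z$ and carry the diagonal action, while $\Hom$, $\Ext$ and $\Tor$ are taken over $\Lambda$ unless indicated otherwise. We write $L^*=\Hom(L,\Lambda)$ and $\cE^i(L)=\Ext^i(L,\Lambda)$. Projective and flat dimension are denoted by $\pd$ and $\fd$.

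The duals of abelian group shifts are the finitely generated $\Lambda$-modules $M$ killed by a positive integer. As $\Lambda$ is Noetherian, such a shift is defined by finitely many local linear relations. It is a cpe shift if and only if all associated primes of $M$ are of the form $p\Lambda$. Its entropy is $\sum_p\ell_p\log p$, where $\ell_p$ is the length of the localization of $M$ at $p\Lambda$. For these facts see \cite{LSW,BS}. In particular, the entropy of a cpe shift $X$ determines the primes with $X_p\neq0$.

A $p$-primary cpe shift is called a \emph{$p$-shift}. Its dual embeds into its localization at $p\Lambda$, a module of finite length over a discrete valuation ring. Clearing denominators embeds the dual into some $(\Lambda/p^n)^s$. So every $p$-shift is a quotient of a full group shift $((\Z/p^n)^s)^G$.

A \emph{$p$-lattice} is a finitely generated reflexive $\Lambda$-module $L$ such that $L[1/p]$ is projective over $\Lambda[1/p]$. A \emph{frame} of $L$ is a finitely generated free module $F$ with $L\subseteq F\subseteq L[1/p]$. Frames exist because $L[1/p]$ is free. We write $X(L,F)$ for the dual of $F/L$. A submodule of a reflexive module is reflexive if and only if all associated primes of the quotient have height at most one. Hence the shifts $X(L,F)$ are exactly the $p$-shifts.

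A $p$-lattice $L$ is the kernel of a map between finitely generated free modules. This has three consequences. We have $\pd L\leq d-1$. The module $L$ embeds into a free module with $\Z$-free cokernel. And for $j\geq1$, the module $\cE^j(L)$ is of the form $\cE^{j+2}(C)$, so its support has codimension at least $j+2$, and
\begin{equation}\label{grade}
 \cE^i(\cE^j(L))=0\quad\text{for }0\leq i\leq j+1.
\end{equation}

\subsection{Homological tools}

The following lemmas are standard. We include the short proofs.

\begin{lemma}\label{tensor}
Let $V$ and $W$ be $\Z$-free $\Lambda$-modules. Then $\pd(V\otimes W)\leq\pd V$ and $\pd W\leq d$. If $W$ embeds into a free module with $\Z$-free cokernel, then $\pd(V\otimes W)\leq\max(\pd V-1,0)$. The same holds for $\fd$.
\end{lemma}

\begin{proof}
Tensoring with a $\Z$-free module is exact and preserves free, projective and flat modules. This gives the first inequality, and the second is the case $V=\Z$. For the third, tensor the sequence $0\to W\to P\to P/W\to0$ with $V$.
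\end{proof}

Let $L$ be finitely generated. A homomorphism $L\to U$ is \emph{null} if it factors through a finitely generated free module. By Lazard's theorem, it is enough that it factors through a flat module. We write $[L,U]$ for $\Hom(L,U)$ modulo null maps, and $u\simeq v$ if $u-v$ is null.

\begin{lemma}\label{vanish}
Let $j\geq0$, and suppose that $\cE^i(L)=0$ for $1\leq i\leq j$. If $U'\subseteq U$ and $\fd(U/U')\leq j$, then $[L,U/U']=0$, and $[L,U']\to[L,U]$ is bijective.
\end{lemma}

\begin{proof}
Let $P_\bullet\to L$ be a resolution by finitely generated free modules, and put $T=\coker(P_0^*\to P_1^*)$. Then $[L,-]=\Tor_1(T,-)$, see \cite{AB}. By hypothesis $0\to T\to P_2^*\to\dots\to P_{j+1}^*$ is exact if $j\geq1$. So $T$ is a $j$-th syzygy, and $\Tor_i(T,U/U')=0$ for all $i\geq1$.
\end{proof}

\begin{lemma}\label{stableiso}
Let $\alpha\colon L\to K$ be a map of finitely generated modules which induces isomorphisms on $\cE^i$ for all $i\geq1$. Then $\alpha$ is the component $L\to K$ of an isomorphism $L\oplus P\to K\oplus P'$, with $P$ and $P'$ finitely generated and free.
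\end{lemma}

\begin{proof}
Extend $\alpha$ to a surjection $L\oplus P\to K$, with kernel $P'$. The long exact sequence shows that $\cE^i(P')=0$ for $i\geq1$, and that $(L\oplus P)^*\to P'^*$ is onto. Since $\pd P'$ is finite, $P'$ is free, and the inclusion of $P'$ splits.
\end{proof}

\subsection{Polynomial maps}

For a $\Z$-free module $L$ with $\Z$-basis $(e_i)$, the module $B(L)$ has as a $\Z$-basis the products $\prod_i\binom{e_i}{k_i}$ with $0<\sum k_i<\infty$. Let $B_k(L)$ be the part of degree at most $k$. Then $B_1(L)=L$, and $B_k(L)/B_{k-1}(L)$ is the divided power $\Gamma^kL$. If $P$ is $\Lambda$-free, then so are $B(P)$ and $\Gamma^kP$ for $k\geq1$, because $G$ acts freely on the set of its nonempty finite subsets.

A polynomial map $u\colon L\to B(K)$ extends uniquely to a multiplicative homomorphism $B(L)\to B(K)$, again denoted by $u$. This defines composition. Clearly $v\simeq v'$ implies $uv\simeq uv'$. Also $u\simeq u'$ implies $uv\simeq u'v$. Indeed, write $u'=u+ab$ with $b\colon L\to P$, $a\colon P\to B(K)$ and $P$ free. Then $u$ and $u'$ are the composites of $(u,a)\colon L\oplus P\to B(K)$ with the linear maps $(\id,0)$ and $(\id,b)$. The extensions of the latter to $B(L)$ differ by a map into the free submodule $(\Z\oplus B(L))\otimes B(P)$ of $B(L\oplus P)$.

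So the $p$-lattices form a category with morphism sets $[L,B(K)]$. Its isomorphisms are the \emph{polynomial equivalences}.

\begin{lemma}\label{degree}
Let $L$ be a $p$-lattice. Then $L^{\otimes k}$ and $\Gamma^kL$ are projective for $k\geq d$. Consequently $B(L)$ is the direct sum of $B_{d-1}(L)$ and a projective module.
\end{lemma}

\begin{proof}
For $L^{\otimes k}$ use Lemma~\ref{tensor}. Next, choose $0\to L\to P\to C\to0$ with $P$ free and $C$ free over $\Z$. The Koszul complex
\[
0\to\Gamma^kL\to\Gamma^kP\to\Gamma^{k-1}P\otimes C\to\dots\to P\otimes{\textstyle\bigwedge^{k-1}}C\to{\textstyle\bigwedge^k}C\to0
\]
is exact \cite[I.4.3.1]{Ill}. Its $k$ middle terms are free, and $\pd\bigwedge^kC\leq d$. So $\Gamma^kL$ is projective for $k\geq d$, and the degree filtration splits from that point on.
\end{proof}

\section{Changing the frame}\label{frames}

Fix a prime $p$. For subshifts $X$ and $Y$, write $X\sim Y$ if $X\times A^G$ is conjugate to $Y\times A'^G$ for sets $A$, $A'$ whose cardinalities are powers of $p$. The goal of this section is

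\begin{proposition}\label{frame}
If $F$ and $F'$ are frames of a $p$-lattice $L$, then $X(L,F)\sim X(L,F')$.
\end{proposition}

We first describe maps into a $p$-shift $Y$ with dual $M=F/L$. Let $Z$ be a compact zero-dimensional $G$-space. By duality, continuous equivariant maps $Z\to Y$ are the same as $\Lambda$-linear maps
\[
 M\to C(Z,\Q_p/\Z_p)=C(Z,\Z)\otimes\Q_p/\Z_p.
\]
We call a map $Z\to Y$ \emph{null} if its dual factors through some $(\Lambda/p^n)^s$. Null maps form a group, and they remain null after precomposition with any continuous equivariant map.

If $U$ is torsion-free over $\Z$, then every $u\colon L\to U$ extends to $F\to U[1/p]$. So it induces a map $\rho(u)\colon M\to U[1/p]/U=U\otimes\Q_p/\Z_p$.

\begin{lemma}\label{lift}
The map $\rho\colon\Hom(L,U)\to\Hom(M,U\otimes\Q_p/\Z_p)$ is onto. Its kernel consists of the maps which extend to $F\to U$, so that its target is naturally $\Ext^1(M,U)$. Moreover, $u$ is null if and only if $\rho(u)$ factors through some $(\Lambda/p^n)^s$.
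\end{lemma}

\begin{proof}
Surjectivity holds because $F$ is free, and the description of the kernel is immediate. If $u$ factors through a free module $P$, then $\rho(u)$ factors through $p^{-n}P/P$ for large $n$. Conversely, suppose that $\rho(u)$ factors through $p^{-n}P/P$. By surjectivity, the two factors are induced by maps $u_1\colon L\to P$ and $u_2\colon P\to U$. Then $u-u_2u_1$ extends to $F$, so $u$ is null.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{frame}]
Both frames lie in $p^{-n}F$ for large $n$, so we may assume $F\subseteq F'$. We have an exact sequence
\[
 0\to X(F,F')\to X(L,F')\to X(L,F)\to0.
\]
Put $U=C(X(L,F),\Z)$. Since $\pd(F'/F)\leq1$, the restriction map $\Ext^1(F'/L,U)\to\Ext^1(F/L,U)$ is onto. By Lemma~\ref{lift}, the identity of $X(L,F)$ lifts to a block map into $X(L,F')$. This section gives a conjugacy
\begin{equation}\label{split}
 X(L,F')\cong X(L,F)\times X(F,F').
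\end{equation}

It remains to show that $X(F,F')\sim0$. Let $\nu(F,F')$ be its class in the commutative monoid of $\sim$-classes of subshifts under products, written additively. For free modules $F\subseteq F'\subseteq F''\subseteq F[1/p]$ of finite rank, \eqref{split} gives $\nu(F,F'')=\nu(F,F')+\nu(F',F'')$. Also $\nu(F,p^{-n}F)=0$. So all these classes are invertible, and $\nu$ extends additively to arbitrary pairs of finitely generated free submodules spanning $F[1/p]$.

Clearly $\nu(gF,gF')=\nu(F,F')$ for every automorphism $g$ of $F[1/p]$. Hence $g\mapsto\nu(\Lambda^r,g\Lambda^r)$ is a homomorphism from $GL_r(\Lambda[1/p])$ to an abelian group, compatible with increasing $r$. It therefore factors through $K_1(\Lambda[1/p])$. By the Bass--Heller--Swan theorem \cite{BHS}, this group consists of the units $\pm p^kg$ with $k\in\Z$ and $g\in G$. The homomorphism vanishes on these units, so $\nu=0$.
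\end{proof}

\section{From block maps to polynomial maps}\label{block}

In this section we prove that the algebraic invariant is a topological one.

\begin{proposition}\label{invariance}
If the cpe shifts $X$ and $Y$ are homotopy equivalent, then $L_p(X)$ and $L_p(Y)$ are polynomially equivalent for every $p$.
\end{proposition}

For a $p$-lattice $L$, let $L^\vee=\Hom_\Z(L,\Z_p)$, a compact group. If $F$ is a frame, then an element of $L^\vee$ extends to $F\to\Q_p$ and induces a character of $F/L$. This gives an exact sequence
\[
 0\to F^\vee\to L^\vee\xrightarrow{\ \pi\ }X(L,F)\to0.
\]
The elements of $B(K)$ are continuous functions $K^\vee\to\Z_p$. So a polynomial map $u\colon L\to B(K)$ defines a continuous equivariant map
\[
 u^\vee\colon K^\vee\to L^\vee,\qquad u^\vee(\xi)(l)=u(l)(\xi),
\]
and $(uv)^\vee=v^\vee u^\vee$. We call a map \emph{pointed} if it sends $0$ to $0$.

\begin{lemma}\label{mahler}
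For every pointed block map $f\colon X(K,E)\to X(L,F)$ there is a polynomial map $u\colon L\to B(K)$ with $\pi u^\vee=f\pi$. Its class in $[L,B(K)]$ depends only on $f$ modulo null maps.
\end{lemma}

\begin{proof}
A $\Z$-basis of $K$ identifies $K^\vee$ with a product of copies of $\Z_p$. By Mahler's theorem, the products of binomial coefficients form a basis of the continuous $\Z/p^n$-valued functions on it. Hence $B(K)\otimes\Q_p/\Z_p$ is the module of pointed continuous functions $K^\vee\to\Q_p/\Z_p$. It is a direct summand of the module of all continuous functions. Now apply Lemma~\ref{lift} to the dual of $f\pi$.
\end{proof}

The next lemma takes care both of homotopies and of the other primes.

\begin{lemma}\label{null}
Let $Z'$ be a full group shift, or a cpe shift with $Z'_p=0$. Let $Z$ be a subshift and $Y$ a $p$-shift. Then every block map $Z'\times Z\to Y$ which vanishes on $\{0\}\times Z$ is null.
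\end{lemma}

\begin{proof}
Let $U'$ be the module of pointed continuous functions $Z'\to\Z_{(p)}$. We claim that it is flat over $\Lambda$. If $Z'$ is a full shift, then $U'$ has a $\Z_{(p)}$-basis which $G$ permutes freely. It consists of the indicator functions of the nonempty finite patterns without the symbol $0$. In the other case, $Z'$ is a quotient of a full group shift $A^G$ with $|A|$ prime to $p$. Averaging over the kernel is an equivariant retraction $C(A^G,\Z_{(p)})\to C(Z',\Z_{(p)})$ which fixes the constants. So $U'$ is a direct summand of the corresponding module for $A^G$.

Thus $U=U'\otimes C(Z,\Z)$ is flat. The dual of our block map takes values in $U\otimes\Q_p/\Z_p$, and Lemma~\ref{lift} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{invariance}]
For block maps $f,g$ between cpe shifts, write $f\equiv g$ if $\pr_p(f-g)$ is null, where $\pr_p$ is the projection to the $p$-primary part. If $h$ is a homotopy from $f$ to $g$, then Lemma~\ref{null} applies to $\pr_p(h(t,x)-h(\bar0,x))$. Setting $t=\bar1$ gives $f\equiv g$.

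For a pointed map $f\colon X\to Y$, put $f_p=\pr_pf|_{X_p}$, and let $\Phi(f)$ be the class attached to $f_p$ by Lemma~\ref{mahler}. It depends only on the $\equiv$-class of $f$. If $g$ is a further pointed map defined on $Y$, then $\pr_p(g-g\,\pr_p)$ vanishes on $Y_p$. So it is null by Lemma~\ref{null}, and $(gf)_p-g_pf_p$ is null as well. Hence $\Phi$ is a contravariant functor.

Now let $f\colon X\to Y$ and $g\colon Y\to X$ be homotopy inverse, so that $gf\equiv\id$ and $fg\equiv\id$. It remains to make these maps pointed. The point $e=f(0)$ is fixed by $G$. Replacing $f$ by $f-e$ and $g$ by $g(\cdot+e)$, we may assume that $f$ is pointed. Put $c=g(0)$, $g_0=g-c$ and $f_0=f(\cdot+c)-f(c)$. These two maps are pointed, and
\[
 g_0f=gf-gf(0)\equiv\id,\qquad f_0g_0=fg-fg(0)\equiv\id.
\]
So $\Phi(g_0)$ has a left and a right inverse.
\end{proof}

\section{Triangular maps}\label{triangular}

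We now prove the converse.

\begin{proposition}\label{converse}
If the $p$-lattices $K$ and $L$ are polynomially equivalent, then $X(K,E)\sim X(L,F)$ for all frames $E$ and $F$.
\end{proposition}

The idea is to bring a polynomial equivalence into a form in which it is visibly bijective. We define \emph{triangular} maps recursively. The map between zero lattices is triangular. A polynomial map $u\colon L\to B(K)$ is triangular if there are exact sequences of $p$-lattices
\begin{equation}\label{sequences}
 0\to K'\to K\xrightarrow{q_K}K''\to0,\qquad 0\to L'\to L\xrightarrow{q_L}L''\to0
\end{equation}
such that
\begin{itemize}
\item $u$ restricts to a triangular map $u'\colon L'\to B(K')$,
\item $u(L)\subseteq K+B(K')$,
\item the induced map $L''\to(K+B(K'))/B(K')=K''$ is an isomorphism.
\end{itemize}
In particular, linear isomorphisms are triangular.

\begin{lemma}\label{descent}
Let $u\colon L\to B(K)$ be triangular. Any given frames of $K$ and $L$ are contained in frames $E$ and $F$ for which $u^\vee$ descends to a conjugacy $X(K,E)\to X(L,F)$.
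\end{lemma}

\begin{proof}
We use induction along the definition. Identify $L''$ with $K''$ by the induced map. Then
\begin{equation}\label{affine}
 u^\vee(\xi+\eta)=u^\vee(\xi)+\eta\qquad(\xi\in K^\vee,\ \eta\in K''^\vee).
\end{equation}
Split the sequences \eqref{sequences} over $\Lambda[1/p]$. Choose frames $E_0$ of $K'$, $F_0$ of $L'$ and $D$ of $K''$ so large that $E_0\oplus D$ and $F_0\oplus D$ contain the given frames.

Consider $\psi=\pi u^\vee\colon K^\vee\to X(L,F_0\oplus D)$. Its coordinate at the origin is locally constant, hence invariant under translation by $p^nK^\vee$ for some $n$. By equivariance, the same is true of $\psi$. By \eqref{affine}, $\psi$ is also invariant under $D^\vee$.

By induction there are frames $E_1\supseteq p^{-n}E_0$ and $F_1\supseteq F_0$ for which $u'^\vee$ descends to a conjugacy $X(K',E_1)\to X(L',F_1)$. Put $E=E_1\oplus D$ and $F=F_1\oplus D$. Then $E^\vee\subseteq p^nK^\vee+D^\vee$. A point of $X(L,F)$ is determined by its images in $X(L,F_0\oplus D)$ and $X(L',F_1)$, and both maps from $K^\vee$ to these shifts are invariant under $E^\vee$. So $u^\vee$ descends to a block map $X(K,E)\to X(L,F)$.

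Both shifts contain the subgroup $X(K'',D)$, with quotients $X(K',E_1)$ and $X(L',F_1)$. By \eqref{affine}, our map commutes with translation by this subgroup. It is bijective on the quotients, hence bijective.
\end{proof}

To produce triangular maps we need two lemmas. The first splits off the lowest module $\cE^j$. The second says that nonlinear terms have smaller flat dimension.

\begin{lemma}\label{truncate}
Let $j\geq1$, and let $L$ be a $p$-lattice with $\cE^i(L)=0$ for $1\leq i<j$. After adding a free summand to $L$, there is an exact sequence of $p$-lattices $0\to L'\to L\to L''\to0$ with $\pd L''\leq j$ such that, for $1\leq i\leq j$, the map $\cE^i(L'')\to\cE^i(L)$ is bijective and $\cE^i(L')=0$.
\end{lemma}

\begin{proof}
Choose resolutions by finitely generated free modules $P_\bullet\to L$ and
\[
 \dots\to Q^{-1}\to Q^0\to\dots\to Q^j\to\cE^j(L)\to0.
\]
The complex $P_\bullet^*$ is exact in degrees $1,\dots,j-1$. So the identity of $\cE^j(L)$ lifts to compatible maps $Q^i\to P_i^*$ for $0\leq i\leq j$. Dualizing gives a map
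\[
 L\to L'':=\coker\bigl((Q^1)^*\to(Q^0)^*\bigr).
\]
By \eqref{grade}, the sequence $0\to(Q^j)^*\to\dots\to(Q^{-1})^*\to(Q^{-2})^*$ is exact. Hence $L''$ is reflexive, $\pd L''\leq j$, and $\cE^i(L'')\to\cE^i(L)$ is bijective for $1\leq i\leq j$. Since $\cE^j(L)[1/p]=0$, the module $L''[1/p]$ is projective.

Add a free summand to $L$ to make $L\to L''$ onto. The kernel $L'$ is a $p$-lattice, and the long exact sequence gives $\cE^i(L')=0$ for $1\leq i\leq j$.
\end{proof}

\begin{lemma}\label{divided}
If $L$ is a $p$-lattice with $\pd L\leq j$, where $j\geq1$, then $\fd\Gamma^kL\leq j-1$ for all $k\geq2$.
\end{lemma}

\begin{proof}
The module $W=\Gamma^kL$ is $\Z$-free, and $W[1/p]$ is flat. So it suffices to bound the flat dimension of $W/p$ over $R=\F_p[G]$. Indeed, this bounds $\Tor(W,C)$ for modules $C$ killed by $p$, hence for all $p$-power torsion modules. For $C$ without $p$-torsion one then uses $0\to C\to C[1/p]\to C[1/p]/C\to0$.

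For the rest of the proof we work over $R$. The module $V=L/p$ has $\fd V\leq j$ and embeds into a free module. As in Lemma~\ref{tensor}, we get $\fd V^{\otimes a}\leq j-1$ for $a\geq2$. Let $\mathcal T$ be the class of functors on $\F_p$-vector spaces which are subquotients of finite sums of positive tensor powers. Let $m\leq d$ be the maximum of $\fd T(V)$ over $T\in\mathcal T$. We claim that $m\leq j$.

Let $T\in\mathcal T$ have degree $a\geq1$. Its top cross-effect $\cro_aT$ is additive in each variable and commutes with filtered colimits. So it is a finite sum of copies of the $a$-fold tensor product. The diagonal and the projection give a natural map
\[
 T(U)\to T(U^{\oplus a})\to\cro_aT(U,\dots,U)\cong(U^{\otimes a})^{\oplus r}.
\]
Its kernel $T'$ has degree less than $a$. To see this, note that the corresponding map for $T'$ is zero, and that for $U=U_1\oplus\dots\oplus U_a$ the projection of $T'(U)$ onto $\cro_aT'(U_1,\dots,U_a)$ factors through it.

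Thus $T$ has a finite filtration whose layers $S$ embed into finite sums of positive tensor powers. The cokernels of these embeddings lie in $\mathcal T$, so $\fd S(V)\leq\max(j,m-1)$. This gives $m\leq\max(j,m-1)$, which proves the claim.

Finally, $W/p=\Gamma^kV$ is the submodule of symmetric tensors in $V^{\otimes k}$. The quotient has flat dimension at most $j$ by the claim. Hence $\fd\Gamma^kV\leq j-1$.
\end{proof}

\begin{lemma}\label{straighten}
Let $u\colon L\to B(K)$ be a polynomial equivalence of $p$-lattices. After adding free summands to $K$ and $L$ and extending $u$ by zero, the class of $u$ contains a triangular map.
\end{lemma}

\begin{proof}
We assume that $\cE^i(K)=\cE^i(L)=0$ for $1\leq i<j$, and use descending induction on $j$. The case $j=1$ is the lemma. For $j=d$ both lattices are free. We make their ranks equal and take any linear isomorphism, since all maps are then null.

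Now let $j<d$, and let $v\colon K\to B(L)$ represent the inverse of $u$. Choose sequences \eqref{sequences} as in Lemma~\ref{truncate}. The module $B(K)/B(K')$ has an exhaustive increasing filtration with layers $\Gamma^aK'\otimes\Gamma^bK''$, where $a\geq0$ and $b\geq1$. The first layer is $K''$. All other layers have flat dimension at most $j-1$. For $b\geq2$ this follows from Lemmas~\ref{divided} and~\ref{tensor}. For $b=1$ and $a\geq1$ it follows from Lemma~\ref{tensor}, because $\Gamma^aK'$ embeds into a free module with $\Z$-free cokernel. Therefore
\begin{equation}\label{bounds}
 \fd\frac{B(K)}{B(K')}\leq j,\qquad
 \fd\frac{B(K)}{K+B(K')}\leq j-1,\qquad
 \fd\frac{B(K'')}{K''}\leq j-1,
\end{equation}
and likewise for $L$. We use the three bounds in turn.

\emph{Step 1: the sublattices.} By the first bound and Lemma~\ref{vanish}, the maps $[J,B(K')]\to[J,B(K)]$ and $[J,B(L')]\to[J,B(L)]$ are bijective for $J=K'$ and $J=L'$. By surjectivity, $u|_{L'}\simeq u'$ and $v|_{K'}\simeq v'$ for some $u'\colon L'\to B(K')$ and $v'\colon K'\to B(L')$. By injectivity, their classes are inverse to each other. By induction we may assume that $u'$ is triangular, after adding one free summand to both $K'$ and $K$, and another to both $L'$ and $L$.

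Since $\cE^1(L'')\to\cE^1(L)$ is injective, every map $L'\to\Lambda$ extends to $L$. So the null map $u|_{L'}-u'$ extends to a null map on $L$. Subtracting it, we arrange $u|_{L'}=u'$. In the same way we arrange $v|_{K'}=v'$.

\emph{Step 2: removing nonlinear terms.} Now $u$ induces a map $L''\to B(K)/(K+B(K'))$. By the second bound and Lemma~\ref{vanish}, it is null. So it lifts to a null map $n\colon L''\to B(K)$. Replacing $u$ by $u-nq_L$, we obtain $u(L)\subseteq K+B(K')$, without changing $u|_{L'}$. We do the same for $v$. Let $\alpha\colon L''\to K''$ and $\beta\colon K''\to L''$ be the induced linear maps.

\emph{Step 3: the quotients.} As polynomial maps, $q_Ku=\alpha q_L$ and $q_Lv=\beta q_K$. Hence $\alpha\beta q_K=q_Kuv\simeq q_K$ as maps $K\to B(K'')$. By the third bound and Lemma~\ref{vanish}, we also have $\alpha\beta q_K\simeq q_K$ as maps $K\to K''$. Null maps induce zero on $\cE^j$, and $q_K$ induces an isomorphism. So $\alpha\beta$ induces the identity on $\cE^j(K'')$. By symmetry, $\alpha$ induces an isomorphism on $\cE^j$. All other $\cE^i$ with $i\geq1$ vanish on $K''$ and $L''$.

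By Lemma~\ref{stableiso}, $\alpha$ is a component of an isomorphism $\tilde\alpha\colon L''\oplus P\to K''\oplus P'$. Let $\gamma$ be its component $L''\to P'$. Define a polynomial map from $L\oplus P$ to $K\oplus P'$ as $u+\gamma q_L$ on $L$, and as a linear lift of $\tilde\alpha|_P$ on $P$. It is triangular, and it differs from $u$ by a null map.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{converse}]
We have $X(L\oplus P,F\oplus P)=X(L,F)$. So by Lemma~\ref{straighten} we may assume that there is a triangular map from $L$ to $K$. Lemma~\ref{descent} gives a conjugacy for suitable frames, and Proposition~\ref{frame} allows us to change the frames.
\end{proof}

\section{Removing the stabilization}\label{unstable}

On a deep subgroup, a cpe shift contains a large full shift as a direct factor. This factor can take over the role of $A^G$.

\begin{proposition}\label{eventual}
Let $X$ and $Y$ be cpe shifts such that $X\times A^G$ and $Y\times A^G$ are conjugate. Assume that $Y_p\neq0$ for every prime $p$ dividing $|A|$. Then the actions of $nG$ on $X$ and $Y$ are conjugate for all large $n$.
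\end{proposition}

\begin{proof}
Give $A$ the structure of an abelian group, and let $\phi$ be a conjugacy from $Z=X\times A^G$ to $Z'=Y\times A^G$. Let $c\geq1$ bound the radii of $\phi$, of $\phi^{-1}$ and of the relations defining $X$ and $Y$. Put $Q_r=[r,n-r)^d\cap G$, and write $\Sigma_k$ for the full $nG$-shift on $k$ symbols. All conjugacies below are for the action of $nG$.

Let $S$ be one of our four shifts, and let $r\geq c$. Denote by $S(r)$ the finite group of points supported in $Q_r$. The points supported in $Q_r+nG$ form the group $S(r)^{nG}$, because no defining relation meets two translates of $Q_r$. Let $S^{[r]}$ be the quotient of $S$ by this group. A choice of coset representatives for $S(r)$ among the patterns on $Q_r$, used on every translate, gives a continuous $nG$-equivariant section. Hence
\begin{equation}\label{core}
 S\cong S^{[r]}\times S(r)^{nG}.
\end{equation}

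If $\phi(z)$ and $\phi(z')$ agree outside $Q_{2c}+nG$, then $z$ and $z'$ agree outside $Q_c+nG$. So $\phi^{-1}$ induces a map $Z'^{[2c]}\to Z^{[c]}$. We determine its fibres. Write $z=(\zeta,(z_v)_{v\in nG})$ according to \eqref{core}, with $r=c$. The restriction of $\phi(z)$ to $Q_0+v$ depends only on $\zeta$ and $z_v$. For fixed $\zeta$, call two values of $z_v$ equivalent if they give the same pattern of $\phi(z)$ on $(Q_0\setminus Q_{2c})+v$. Two points over $\zeta$ have the same image in $Z'^{[2c]}$ exactly when all their coordinates are equivalent.

Changing $z_v$ alone does not affect $\phi(z)$ outside $Q_0+v$. So $\phi$ identifies each equivalence class with a coset of a translate of $Z'(2c)$, and there are exactly $k=|Z(c)|/|Z'(2c)|$ classes. For each $v$, the equivalence relation depends continuously on $\zeta$. Fix an order on $Z(c)$ and number the classes by their least elements. This gives $Z'^{[2c]}\cong Z^{[c]}\times\Sigma_k$, that is,
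\[
 Y^{[2c]}\times\Sigma_a\cong X^{[c]}\times\Sigma_b,\qquad a=|A|^{|Q_0\setminus Q_{2c}|},
\]
for some $b$.

Let $p$ divide $|A|$. As $Y_p$ is a nonzero quotient of a full group shift, it contains a finitely supported point of order $p$. Disjoint translates of this point show that the $p$-adic valuation of $|Y(2c)|$ is at least a positive constant times $n^d$ for large $n$. That of $a$ is $O(n^{d-1})$. So $a$ divides $|Y(2c)|$ for large $n$. Multiplying with $\Sigma_{|Y(2c)|/a}$ and using \eqref{core}, we get $Y\cong X^{[c]}\times\Sigma_{b'}$ for some $b'$. Since $X$ and $Y$ have the same entropy, $b'=|X(c)|$. Thus $Y\cong X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Assume (i), and let $\phi\colon X\times A^G\to Y\times A^G$ be a conjugacy, where we regard $A$ as an abelian group. The entropies agree. Write $\phi(x,0)=(f(x),w(x))$, and put $g(y)=\pr_X\phi^{-1}(y,0)$. Then
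\[
 h(t,x)=\pr_X\phi^{-1}(f(x),t\cdot w(x)),
\]
with the coordinatewise product, is a homotopy from $gf$ to the identity. By symmetry we obtain (ii). Proposition~\ref{invariance} shows that (ii) implies (iii).

Assume (iii). The same primes occur in $X$ and $Y$. Applying Proposition~\ref{converse} to each of them, we get a conjugacy $X\times A^G\cong Y\times A'^G$ in which $|A|$ and $|A'|$ involve only these primes. Equality of the entropies gives $|A|=|A'|$. This proves (i), and Proposition~\ref{eventual} gives the last assertion.
\end{proof}

\section{Large primes}\label{large}

The derivative at $0$ of a polynomial map has denominators. For $p\geq d$, Lemma~\ref{degree} shows that they do no harm.

\begin{proof}[Proof of Theorem~\ref{main2}]
Stably isomorphic lattices are clearly polynomially equivalent. Conversely, let $u\colon L\to B(K)$ and $v\colon K\to B(L)$ represent inverse equivalences of $p$-lattices. Multiplication by a suitable power of $p$ on $L$ factors through a frame. So all groups $[L,U]$ are killed by a power of $p$, and likewise for $K$. Hence $N=(d-1)!$ acts invertibly on them.

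By Lemma~\ref{degree}, we may therefore assume that $u=N^2u_0$, with $u_0$ of degree less than $d$. The homogeneous components of $Nu_0$ take values in the integral symmetric powers $\Sym^kK$, for $1\leq k<d$. Symmetrization $\Sym^kK\to K^{\otimes k}$, followed by the multiplication map $\mu$, is multiplication by $k!$. It follows that $u=\mu\tilde u$ for a $\Lambda$-linear map
\[
 \tilde u=\sum_k u_k\colon L\to\bigoplus_{k\geq1}K^{\otimes k}.
\]
In the same way we may assume $v=\mu\tilde v$ with $\tilde v=\sum_kv_k$. Substituting in the tensor algebras gives $uv=\sum_k\mu w_k$, with $w_k\colon K\to K^{\otimes k}$ and $w_1=u_1v_1$. For $k\geq d$, the map $w_k$ is null by Lemma~\ref{degree}. Hence
\[
 (u_1v_1-\id)+\sum_{2\leq k<d}\mu w_k
\]
is null as a map into $B(K)$, and so also as a map into the direct summand $B_{d-1}(K)$.

Taking $N$ times the linear part is a $\Lambda$-linear map $B_{d-1}(K)\to K$. Applying it, we see that $N(u_1v_1-\id)\colon K\to K$ is null. Thus $u_1v_1\simeq\id$, and by symmetry $v_1u_1\simeq\id$. By Lemma~\ref{stableiso}, $K$ and $L$ are stably isomorphic. The second assertion now follows from Theorem~\ref{main1}.
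\end{proof}

\section{A nonlinear conjugacy at the prime 2}\label{two}

In this section $d\geq3$, and we prove Theorem~\ref{main3}. For $i=1,2,3$, let $\sigma_i$ be the shift $(\sigma_iw)(n)=w(n+\mathbf e_i)$, and put $t_i=\sigma_i-1$.

Let $H=\Z^2\times\Z^2\times\Z$ be the Heisenberg group, with product
\[
 (x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+x\cdot y').
\]
It has the automorphisms
\begin{align*}
 s_1(x,y,z)&=(x+(y_2,y_1),\,y,\,z+y_1y_2),\\
 s_2(x,y,z)&=(x+(y_1,0),\,y,\,z+\tbinom{y_1}{2}),\\
 s_3(x,y,z)&=(-x,\,-y,\,z).
\end{align*}
They commute on the quotient $\Z^4$ of $H$ by its centre. On $H$ itself, $s_1$ commutes with $s_2$ and $s_3$, while $s_2s_3$ and $s_3s_2$ differ by the central element $\binom{-y_1}{2}-\binom{y_1}{2}=y_1$. Let $T_i=s_i\sigma_i$, acting on $H^G$ and on $(\Z^4)^G$. For $w=(x,y)\in(\Z^4)^G$ put
\[
 a(w)=(a_1,a_2,a_3),\qquad a_i=T_iw-w.
\]
Let $S\subseteq((\Z/4)^{12})^G$ be the group shift of all $a(w)$ modulo $4$. For $\varepsilon\in\{0,1\}$ define
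\[
 Y_\varepsilon=\Bigl\{(a,b)\in S\times(\F_2^3)^G:\ \sum_{i=1}^3t_ib_i=\varepsilon\,y_1(a_1)\bmod2\Bigr\}.
\]
The shift $S$ is a quotient of a full group shift, and the dual module $\F_2[G]^3/\langle(t_1,t_2,t_3)\rangle$ of the second factor of $Y_0$ is torsion-free over $\F_2[G]$. So $Y_0$ is a cpe shift. The conjugacy below preserves Haar measure, so $Y_1$ is one as well. Theorem~\ref{main3} follows from the next two lemmas.

\begin{lemma}
$Y_0$ and $Y_1$ are topologically conjugate.
\end{lemma}

\begin{proof}
Lift $w$ and $a_i$ to elements $h$ and $\tilde a_i$ of $H^G$ with last coordinate zero. Then
\[
 c_{ij}=(\tilde a_j\,T_j\tilde a_i)^{-1}(\tilde a_i\,T_i\tilde a_j)
\]
lies in the centre $\Z^G$, which we write additively. It is given by a local integer-valued polynomial of degree at most two in $a$. So $c_{ij}$ modulo $2$ depends only on $a$ modulo $4$, and it defines a block map on $S$.

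Write $h^{-1}T_ih=\tilde a_iz_i$ with $z_i$ central. Then $\tilde a_i\,T_i\tilde a_j$, multiplied by the central element $z_i+\sigma_iz_j$, equals $h^{-1}T_iT_jh$. Hence
\[
 c_{ij}=\omega_{ij}-t_iz_j+t_jz_i,\qquad\omega_{ij}=(T_jT_ih)^{-1}T_iT_jh.
\]
Here $\omega_{12}=\omega_{31}=0$ and $\omega_{23}=\sigma_2\sigma_3\,y_1(w)$. The terms with $z_i$ cancel in the cyclic sum, and we get
\[
 t_1c_{23}+t_2c_{31}+t_3c_{12}=\sigma_2\sigma_3\,t_1y_1(w)=\sigma_2\sigma_3\,y_1(a_1).
\]
So $(a,b)\mapsto\bigl(a,\,b+(\sigma_2\sigma_3)^{-1}(c_{23},c_{31},c_{12})\bigr)$ is a conjugacy from $Y_0$ to $Y_1$.
\end{proof}

\begin{lemma}
The relation lattices of $Y_0$ and $Y_1$ are not stably isomorphic.
\end{lemma}

\begin{proof}
Let $F=\Lambda^{12}$ and $V=\Lambda^4$ be the modules of local integral linear forms in $a$ and in $w$. Let $D\colon F\to V$ be the substitution $a=a(w)$. The dual of $S$ is $F/K$, where $K=D^{-1}(4V)$. Let $\eta\in F$ be the form $y_1(a_1)$ at the origin, and let $e_1,e_2,e_3$ be the basis of $\Lambda^3$.

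The relation lattice $L_\varepsilon\subseteq F\oplus\Lambda^3$ of $Y_\varepsilon$ has rank $15$. It is generated by $K$, the three elements $2e_i$, and $\sum_it_ie_i-2\varepsilon\eta$. Comparing the coefficients of the $e_i$ in a relation among these generators gives
\[
 L_\varepsilon\cong(K\oplus\Lambda^4)/\langle(4\varepsilon\eta,-t_1,-t_2,-t_3,2)\rangle.
\]
Let $\fm$ be the kernel of the augmentation $\Lambda\to\F_2$. We show that $4\eta\notin\fm K$. Then $L_0/\fm L_0$ and $L_1/\fm L_1$ have different dimensions. Since the ranks agree, this proves the lemma.

In $V/D(F)$, the shifts $\sigma_1,\sigma_2,\sigma_3$ act on the four generators by commuting matrices in $GL_4(\Z)$, and there are no further relations. So $V/D(F)$ is free over $\Z$, and $D(k)/4\in D(F)$ for all $k\in K$. Consider the configuration $w^0$ given at $n\in G$ by
\[
 x=\bigl(n_1n_2,\tbinom{n_1+1}{2}\bigr),\qquad y=(n_1,n_2).
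\]
Modulo $2$, the configuration $a(w^0)$ is constant, with $a_1=(0,0,1,0)$, $a_2=(0,0,0,1)$ and $a_3=0$. Therefore $k\mapsto(D(k)/4)(w^0)\bmod2$ is a $G$-invariant homomorphism $K\to\F_2$. It vanishes on $\fm K$ and sends $4\eta$ to $1$.
\end{proof}

We close with two comments on the scope of the results.

\begin{remark}
Some linear information survives at every prime. Step~3 in the proof of Lemma~\ref{straighten} gives $\cE^j(K)\cong\cE^j(L)$, and $\cE^i(K)\cong\cE^i(K')$ for $i>j$. By induction, polynomially equivalent lattices have isomorphic $\cE^i$ for all $i\geq1$. Hence the $\Lambda$-modules $\Ext^i(\widehat X,\Lambda)$, for $2\leq i\leq d$, are invariants of topological conjugacy for all cpe shifts $X$.
\end{remark}

\begin{remark}
Completely positive entropy enters through the reflexivity of the relation lattices. This is what makes each further tensor factor lower the projective dimension in Lemma~\ref{tensor}, and both the degree bound and the induction in Section~\ref{triangular} rest on that fact. Our arguments therefore do not cover group shifts with a nontrivial factor of entropy zero.
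\end{remark}

\end{document}
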